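# A short proof of the extended Kanda–Forst–Rao theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu, Sun and Zhang extended the Kanda–Forst–Rao criterion for Hunt's hypothesis (H) for Lévy processes. Their proof rests on Rao's characterization of regular potentials by their limiting energy, and on the Blumenthal–Getoor equivalence between regularity and (H). We give a direct proof that needs neither. Last visits to a set at different times come from different starting points, so the associated occupation measures are orthogonal in $L^2$. Pythagoras' theorem then gives the required energy bound. The argument does not use resolvent densities. We also recover the necessary and sufficient condition for (H) of Hu, Sun and Zhang.

## 1. Introduction

Let $X$ be a Lévy process on $\mathbb R^n$ with $\mathbb E e^{i\langle z,X_t\rangle}=e^{-t\psi(z)}$, and put
$$A=1+\operatorname{Re}\psi,\qquad B=|1+\psi|.$$
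Write $\mathbb P^x$ and $\mathbb P^\mu$ for the laws of the process with starting point $x$ and initial measure $\mu$, with $\mathbb P=\mathbb P^0$. Let $\sigma_C=\inf\{t>0:X_t\in C\}$. A nearly Borel set $C$ is

- *thin* if $\mathbb P^x(\sigma_C=0)=0$ for every $x$;
- *polar* if $\mathbb P^x(\sigma_C<\infty)=0$ for every $x$;
- *essentially polar* if $\mathbb P^x(\sigma_C<\infty)=0$ for Lebesgue-almost every $x$.

Subsets of such sets have the same names. A set is *semipolar* if it is contained in a countable union of thin sets. Hunt's hypothesis (H) says that every semipolar set is polar.

The process *has resolvent densities* if the measures
$$R_\lambda(dx)=\int_0^\infty e^{-\lambda t}\,\mathbb P(X_t\in dx)\,dt,\qquad\lambda>0,$$
are absolutely continuous. This is equivalent to lower semicontinuity of all 1-excessive functions [5, Theorem 2.1].

Call $f:[1,\infty)\to[0,\infty)$ *admissible* if it is nondecreasing, eventually positive, and $\int^\infty d\lambda/(\lambda f(\lambda))$ diverges at infinity.

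**Theorem 1.** *Let $f$ be admissible. Suppose that $\operatorname{Im}\psi=\psi_1+\psi_2$, where $\psi_1,\psi_2$ are measurable and*
$$|\psi_1|\le Af(A),\qquad \int_{\mathbb R^n}\frac{|\psi_2(z)|}{B(z)^2}\,dz<\infty. \tag{EKFR}$$
*Then every semipolar set is essentially polar. If $X$ has resolvent densities, then (H) holds.*

The last assertion is the extended Kanda–Forst–Rao theorem of Hu, Sun and Zhang [9, Theorem 4.5]. Resolvent densities are a standing assumption there.

### Previous results and proofs

Kanda [11] and Forst [4] proved (H) when $|\operatorname{Im}\psi|\le cA$ and $X$ has bounded continuous transition densities. Rao [13] gave a short proof assuming only resolvent densities. It goes through the bounded maximum principle, which is equivalent to (H) by Blumenthal and Getoor [2]. Silverstein [16] showed that the sector condition for a Dirichlet form makes semipolar sets essentially polar. Rao [15] proved (H) under (EKFR) with $\psi_2=0$, assuming resolvent densities.

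The proof of the full theorem in [9] has three layers.

1. (H) is equivalent to the regularity of bounded potentials. This is part of the duality theory in [1, Chapter VI].
2. The potential of a measure of finite energy is regular if and only if its $\lambda$-energy tends to zero. This is [15, Theorem 1], which builds on [14].
3. Fourier estimates turn these facts into a necessary and sufficient condition for (H) [9, Lemma 4.2 and Theorem 4.3]. That condition is then verified under (EKFR).

The later criteria of Hu and Sun [6, 7], surveyed in [8], give more convenient forms of the third layer but retain the first two. Sun [17, 18] has recently shown that (H) can fail for driftless subordinators with smooth densities. That work also passes between (H) and energy by the theorems of Rao and Blumenthal–Getoor.

### What is new

We replace the first two layers by one orthogonality argument, Lemma 3 below. The proof of Theorem 1 uses no excessive functions, regular potentials, capacity estimates, duality theory or maximum principle. To my knowledge this argument is new. So is the first assertion of Theorem 1 in this generality, which needs no absolute continuity.

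Besides measure theory, Plancherel's theorem and the strong Markov property, the proof uses only the following foundational fact about hitting times [1, §I.10].

> For nearly Borel $C$, the time $\sigma_C$ is a stopping time of the usual completed filtration. If $\mu$ is finite and $\mathbb P^\mu(\sigma_C<\infty)>0$, then $\mathbb P^\mu(\sigma_K<\infty)>0$ for some compact $K\subset C$.

The other ingredients are classical, and we prove them in full. Lemma 2 is the usual sweeping argument. The averaging in Lemma 4 is Rao's [15], and it is also used in [6, 9]. Second moments of Fourier transforms of occupation measures are a standard tool (see [10]), as are last-exit decompositions (see [3]). The link between semipolarity and behaviour as $\lambda\to\infty$ goes back to Kanda [11, 12].

Section 2 contains the whole proof of Theorem 1. Section 3 derives the necessary and sufficient condition of [9] from the same lemmas.

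## 2. Proof of Theorem 1

All measures are positive. For a finite measure $\nu$, put $\hat\nu(z)=\int e^{i\langle z,x\rangle}\nu(dx)$ and
$$\rho_\nu(dz)=(2\pi)^{-n}|\hat\nu(z)|^2\,dz,\qquad 
\mathcal E_\lambda(\nu)=\int\operatorname{Re}\frac1{\lambda+\psi}\,d\rho_\nu .$$
This is the $\lambda$-energy of $\nu$. In particular, $\mathcal E_1(\nu)=\int AB^{-2}\,d\rho_\nu$.

### 2.1. A set that is hit carries a measure of finite energy

**Lemma 2.**

(a) *If $\nu*R_\lambda\le c\,dx$, then $\mathcal E_\lambda(\nu)\le c\,\nu(\mathbb R^n)$.*

(b) *If a nearly Borel set $C$ is not essentially polar, then some compact $K\subset C$ carries a finite measure $\nu\neq0$ with $\nu*R_1\le dx$. In particular, $\mathcal E_1(\nu)<\infty$.*

*Proof.* (a) Let $g_\varepsilon$ be the Gaussian density with Fourier transform $e^{-\varepsilon|z|^2}$. Since $\hat R_\lambda=1/(\lambda+\psi)$, Fourier inversion gives
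$$\int \frac{e^{-\varepsilon|z|^2}}{\lambda+\psi(z)}\,\rho_\nu(dz)=\int(\nu*R_\lambda*g_\varepsilon)\,d\nu\le c\,\nu(\mathbb R^n).$$
Take real parts and let $\varepsilon\downarrow0$, using monotone convergence.

(b) Let $\mu$ be the standard Gaussian law, so that $\mu\le dx$ and $\mathbb P^\mu(\sigma_C<\infty)>0$. Choose a compact $K\subset C$ with $\mathbb P^\mu(\sigma_K<\infty)>0$, and set
$$\nu(S)=\mathbb E^\mu\big[e^{-\sigma_K};\ \sigma_K<\infty,\ X_{\sigma_K}\in S\big].$$
This measure is nonzero, and it is carried by $K$ because the paths are right continuous. By the strong Markov property,
$$(\nu*R_1)(S)=\mathbb E^\mu\int_{\sigma_K}^\infty e^{-t}1_S(X_t)\,dt\le(\mu*R_1)(S).$$
Finally, $\mu*R_1\le dx$ because $R_1$ is a probability measure. ∎

### 2.2. On a thin set the energy stays away from zero

For a finite measure $m$, put $\|m\|^2=(2\pi)^{-n}\int|\hat m|^2dz$. By Plancherel's theorem, $\|m\|$ is the $L^2$ norm of the density of $m$, and is infinite if $m$ has no $L^2$ density. Hence $\|m\|$ is translation invariant and increasing in $m$. Moreover, $\|m+m'\|^2=\|m\|^2+\|m'\|^2$ when $m$ and $m'$ are mutually singular.

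Let $X$ start at $0$, and consider the random map
$$\Phi(s,y)=y-X_s,\qquad s>0,\ y\in\mathbb R^n.$$
Thus $\Phi(s,y)$ is the starting point $x$ for which the path $x+X$ is at $y$ at time $s$.

Given a finite measure $\nu$, let $W_\lambda$ be the image of $e^{-\lambda s}ds\,\nu(dy)$ under $\Phi$. Its Fourier transform is $\hat\nu(z)\int_0^\infty e^{-\lambda s-i\langle z,X_s\rangle}ds$. Since
$$\mathbb E\Big|\int_0^\infty e^{-\lambda s-i\langle z,X_s\rangle}ds\Big|^2
=2\operatorname{Re}\int_0^\infty\!\!\int_0^\infty e^{-\lambda(2s+r)}e^{-r\psi(z)}\,dr\,ds
=\frac1\lambda\operatorname{Re}\frac1{\lambda+\psi(z)},$$
we obtain
$$\mathbb E\|W_\lambda\|^2=\mathcal E_\lambda(\nu)/\lambda. \tag{1}$$

**Lemma 3.** *If a finite measure $\nu\ne0$ is carried by a thin compact set $K$, then $\liminf_{\lambda\to\infty}\mathcal E_\lambda(\nu)>0$.*

*Proof.* Since $K$ is thin, there are $\delta>0$ and a Borel set of paths $G\subset\{\sigma_K>\delta\}$ with $\mathbb P^\nu(G)>0$. Call $(s,y)\in(0,\delta]\times K$ *good* if the path $r\mapsto y+X_{s+r}-X_s$ belongs to $G$.

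*The map $\Phi$ is injective on good pairs.* Indeed, suppose that two good pairs satisfy $y-X_s=y'-X_{s'}$ with $s<s'$. Then $y+X_{s'}-X_s=y'\in K$ and $0<s'-s\le\delta$, so $(s,y)$ is not good. Hence pairs with the same image have $s=s'$, and then $y=y'$.

For an interval $I\subset(0,\delta]$, let $M_I$ be the image under $\Phi$ of $ds\,\nu(dy)$ restricted to the good pairs with $s\in I$. These random measures have three properties.

(i) The expected mass of $M_{(0,\delta]}$ is $\delta\,\mathbb P^\nu(G)>0$. Therefore $\mathbb E\|M_{(0,\delta]}\|^2>0$.

(ii) If $I\cap J=\emptyset$, then $M_I$ and $M_J$ are mutually singular. By injectivity they are carried by disjoint sets. These sets are Borel images of Borel sets, hence universally measurable.

(iii) If $I=(a,b]$ with $b-a\le1/\lambda$, then $\mathbb E\|M_I\|^2\le e^2\,\mathbb E\|W_\lambda\|^2$. Indeed, $1\le e\cdot e^{-\lambda(s-a)}$ on $I$. So $M_I$ is at most $e$ times a translate of the measure $W_\lambda$ built from $X_{a+\cdot}-X_a$, a process with the same law as $X$.

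Now let $\lambda\ge1/\delta$. Divide $(0,\delta]$ into $k=\lceil\lambda\delta\rceil\le2\lambda\delta$ intervals $I_1,\dots,I_k$ of length $\delta/k\le1/\lambda$. By (i)–(iii) and (1),
$$0<\mathbb E\|M_{(0,\delta]}\|^2=\sum_{j=1}^k\mathbb E\|M_{I_j}\|^2\le ke^2\,\frac{\mathcal E_\lambda(\nu)}{\lambda}\le2\delta e^2\,\mathcal E_\lambda(\nu).$$
The quantity $\mathbb E\|M_{(0,\delta]}\|^2$ does not depend on $\lambda$. ∎

### 2.3. Averaging over $\lambda$

Let $f$ be admissible and put $F=\max(f,1)$. Either $F=f$ eventually or $F\equiv1$, so $\int_1^\infty d\lambda/(\lambda F(\lambda))=\infty$. Set
$$\Gamma=\{z: B>4AF(A)\}.$$

**Lemma 4.** *Suppose that $\mathcal E_1(\nu)<\infty$ and*
$$\lim_{\lambda\to\infty}\int_\Gamma\frac{\lambda}{\lambda^2+B^2}\,d\rho_\nu=0. \tag{2}$$
*Then $\liminf_{\lambda\to\infty}\mathcal E_\lambda(\nu)=0$.*

*Proof.* Put $J(\lambda)=\int_{\Gamma^c}\lambda(\lambda^2+B^2)^{-1}d\rho_\nu$. Since $|\lambda+1+\psi|^2\ge\lambda^2+B^2$,
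$$\mathcal E_{\lambda+1}(\nu)\le\int\frac{A}{\lambda^2+B^2}\,d\rho_\nu+\int_\Gamma\frac{\lambda}{\lambda^2+B^2}\,d\rho_\nu+J(\lambda).$$
The first term tends to zero by dominated convergence, and the second by (2).

On $\Gamma^c$, splitting the following integral at $\lambda=A$ gives
$$\int_1^\infty\frac{d\lambda}{F(\lambda)(\lambda^2+B^2)}\le\frac A{B^2}+\frac{\pi}{2BF(A)}\le(1+2\pi)\frac A{B^2}.$$
By Tonelli's theorem,
$$\int_1^\infty J(\lambda)\,\frac{d\lambda}{\lambda F(\lambda)}\le(1+2\pi)\,\mathcal E_1(\nu)<\infty .$$
Hence $\liminf_{\lambda\to\infty}J(\lambda)=0$. ∎

### 2.4. Conclusion

Assume (EKFR). On $\Gamma$ we have
$$B\le A+|\psi_1|+|\psi_2|\le2AF(A)+|\psi_2|\le B/2+|\psi_2|,$$
and therefore
$$\frac\lambda{\lambda^2+B^2}\le\frac1{2B}\le\frac{|\psi_2|}{B^2}.$$
Since $\hat\nu$ is bounded, dominated convergence gives (2) for every finite measure $\nu$.

Let $C$ be a thin nearly Borel set. If $C$ were not essentially polar, Lemma 2 would give a nonzero finite measure of finite 1-energy on a thin compact set. Lemmas 3 and 4 give contradictory conclusions for this measure. So $C$ is essentially polar.

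If $R_1$ is absolutely continuous, the Markov property now gives, for every $x$,
$$\int_0^\infty e^{-t}\,\mathbb P^x(X_s\in C\text{ for some }s>t)\,dt=\int\mathbb P^{x+y}(\sigma_C<\infty)\,R_1(dy)=0.$$
The probability on the left increases to $\mathbb P^x(\sigma_C<\infty)$ as $t\downarrow0$. Thus $C$ is polar.

Taking countable unions proves Theorem 1. ∎

## 3. The necessary and sufficient condition

In [9], the extended Kanda–Forst–Rao theorem is deduced from the criterion below. We did not need this criterion, but our lemmas also prove it.

For admissible $f$, put $k(z)=\lfloor|\operatorname{Im}\psi(z)|/A(z)\rfloor$ and
$$\Gamma_\lambda=\big\{z:\ B>Af(A),\ \ k\ge1,\ \ A\le\lambda<(k+1)|\operatorname{Im}\psi|\big\}.$$
When $X$ has resolvent densities, let $u^\lambda$ be the canonical density of $R_\lambda$, for which $x\mapsto u^\lambda(-x)$ is $\lambda$-excessive [5]. Write
$$U^\lambda\nu(x)=\int u^\lambda(y-x)\,\nu(dy).$$
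This function is $\lambda$-excessive and lower semicontinuous.

**Theorem 5** ([9, Theorem 4.3]). *Suppose that $X$ has resolvent densities and $f$ is admissible. Then (H) holds if and only if*
$$\lim_{\lambda\to\infty}\int_{\Gamma_\lambda}\frac{\lambda}{\lambda^2+(\operatorname{Im}\psi)^2}\,d\rho_\nu=0 \tag{3}$$
*for every finite measure $\nu$ with compact support and bounded $U^1\nu$.*

In [9] the integral is written as a sum over the values of $k$.

Let $\check\nu(S)=\nu(-S)$. Then $\rho_{\check\nu}=\rho_\nu$, and $\check\nu*R_\lambda$ has density $x\mapsto U^\lambda\nu(-x)$. So Lemma 2(a) gives
$$\mathcal E_\lambda(\nu)\le\nu(\mathbb R^n)\,\sup U^\lambda\nu. \tag{4}$$

*Proof of sufficiency.* Suppose that (H) fails. By the last step of §2.4, some thin nearly Borel set is not essentially polar. Take $\nu$ from Lemma 2(b). Then $U^1\check\nu\le1$ almost everywhere, hence everywhere by lower semicontinuity. Thus (3) holds for $\check\nu$, and so for $\nu$.

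We check (2), which will put Lemmas 3 and 4 in contradiction. The integral over $\Gamma\cap\Gamma_\lambda$ tends to zero by (3).

On $\Gamma$ we have $B>Af(A)$ and $|\operatorname{Im}\psi|\ge B-A>3B/4>A$. Hence every point of $\Gamma\setminus\Gamma_\lambda$ satisfies
$$\lambda<A\qquad\text{or}\qquad\lambda\ge(k+1)|\operatorname{Im}\psi|>\frac{(\operatorname{Im}\psi)^2}{A}>\frac{B^2}{2A}.$$
In both cases $\lambda/(\lambda^2+B^2)\le2A/B^2$. So the integral over $\Gamma\setminus\Gamma_\lambda$ tends to zero by dominated convergence. ∎

The converse plays no part in Theorem 1. It follows the classical route from (H) to the maximum principle [2], which we include. We use three textbook facts that hold whether or not (H) does. Here $\tilde{\mathbb P}^y$ is the law of $y-X$, and $K$ is compact.

- **Resolvent equation.** If $U^1\nu$ is bounded, then $U^\lambda\nu\downarrow0$ pointwise as $\lambda\uparrow\infty$. Indeed, $U^{1+\beta}\nu=U^1\nu-\beta U^{1+\beta}U^1\nu$, and $U^1\nu$ is 1-excessive.
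- **Irregular points** [1, II.3.3]. The set $N=\{y\in K:\tilde{\mathbb P}^y(\sigma_K=0)<1\}$ is semipolar for $-X$.
- **Hunt's switching identity** [1, VI.1.16]. For all $x,y$,
$$\mathbb E^x\big[e^{-\lambda\sigma_K}u^\lambda(y-X_{\sigma_K})\big]=\tilde{\mathbb E}^y\big[e^{-\lambda\sigma_K}u^\lambda(X_{\sigma_K}-x)\big].$$

*Proof of necessity.* Assume (H), and let $\nu$ be finite with $U^1\nu\le c$. Where $A\le\lambda$ we have $\lambda\le\lambda+\operatorname{Re}\psi\le2\lambda$, so the integral in (3) is at most $4\mathcal E_\lambda(\nu)$. It suffices to show that $\mathcal E_\lambda(\nu)\to0$.

Fix $\varepsilon>0$. By Egorov's theorem there is a compact $K$ with $\nu(K^c)<\varepsilon$ and $\sup_KU^\lambda\nu\to0$. Since (H) is invariant under reflection, the corresponding set $N$ is polar for $-X$.

We claim that $\nu(N)=0$. Otherwise, choose a compact $L\subset N$ with $\nu(L)>0$. By (4), $\nu|_L$ has finite 1-energy, and $X$ and $-X$ have the same energies. By (1), the measure $W_1$ built from $-X$ and $\nu|_L$ is almost surely absolutely continuous. It is nonzero and carried by
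$$\{x:x-X_s\in L\text{ for some }s>0\},$$
so this set almost surely has positive Lebesgue measure. By Fubini's theorem, $L$ is not polar for $-X$, a contradiction.

Put $\nu'=\nu|_K$ and $\nu''=\nu-\nu'$. For $\nu'$-almost every $y$, the right side of the switching identity equals $u^\lambda(y-x)$. Integrating against $\nu'$ gives, for every $x$,
$$U^\lambda\nu'(x)=\mathbb E^x\big[e^{-\lambda\sigma_K}U^\lambda\nu'(X_{\sigma_K})\big]\le\sup_KU^\lambda\nu .$$
By (4), for $\lambda\ge1$,
$$\mathcal E_\lambda(\nu)\le2\mathcal E_\lambda(\nu')+2\mathcal E_\lambda(\nu'')\le2\nu(\mathbb R^n)\sup_KU^\lambda\nu+2c\varepsilon.$$
Let $\lambda\to\infty$ and then $\varepsilon\downarrow0$. ∎
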